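\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\title[Automorphisms of (quasi-)bielliptic surfaces via rigidity]
{Automorphisms of bielliptic and quasi-bielliptic surfaces via rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martin proved that the automorphism group scheme of a bielliptic or
quasi-bielliptic surface $X=(E\times C)/G$ is an extension of a finite \'etale
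group scheme by a group scheme built from the centralizers of $G$. We give a
short proof based on the rigidity lemma. It shows directly that all
automorphisms of $X$ come from $E\times C$, which Martin established for
quasi-bielliptic surfaces by going through their classification.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic $p$. Let $E$ be
an elliptic curve over $k$, let $G\subseteq E$ be a finite subgroup scheme, and
let $\alpha\colon G\to\Aut_C$ be a faithful action on a curve $C$. We embed $G$
in $\Aut_E\times\Aut_C$ by translations and by $\alpha$, and form the quotient
\[
\pi\colon E\times C\to X:=(E\times C)/G .
\]
The surface $X$ is \emph{bielliptic} if $C$ is an elliptic curve and
$\alpha(G)$ is not a group scheme of translations. It is
\emph{quasi-bielliptic} if $C$ is a cuspidal cubic whose cusp is not fixed by
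$\alpha(G)$; see \cite{BM76,BM77}. The two projections induce fibrations
$f_E\colon X\to E':=E/G$ and $f_C\colon X\to C':=C/\alpha(G)$.

The automorphisms of $X$ were studied over $\mathbb C$ by Bennett and Miranda
\cite{BM90}, using covering spaces. The group scheme $\Aut_X$ was determined in
all characteristics by Martin \cite{Mar22}, in terms of the centralizers and the
normalizer
\[
Z_E:=C_{\Aut_E}(G),\qquad Z_C:=C_{\Aut_C}(\alpha(G)),\qquad
N:=N_{\Aut_E\times\Aut_C}(G).
\]
We have $G\subseteq Z_E\times Z_C\subseteq N$, and descent along $\pi$ gives a
homomorphism $\pi_*\colon N\to\Aut_X$. Our aim is a simpler proof of Martin's
main theorem.

\begin{Theorem}[{\cite[Theorem 1.1]{Mar22}}]\label{main}
For every bielliptic or quasi-bielliptic surface $X=(E\times C)/G$, the
homomorphism $\pi_*$ induces an exact sequence
\[
1\to (Z_E\times Z_C)/G\to\Aut_X\to M\to 1
\]
with $M$ a finite \'etale group scheme, and $\Aut_X$ is of finite type.
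\end{Theorem}

We also prove the refined form of this result, including the relative
automorphism group schemes of $f_E$ and $f_C$ (Theorem~\ref{refined}). Both are
deduced from the following statement, which is obtained last in \cite{Mar22}.

\begin{Theorem}[{\cite[Corollary 1.2]{Mar22}}]\label{lifting}
The homomorphism $\pi_*$ induces an isomorphism $N/G\cong\Aut_X$.
\end{Theorem}

The idea is as follows. The curve $E$ acts on $X$, the curve $C$ is a fiber of
$f_E$, and $\pi$ is the action map $(e,c)\mapsto e\cdot c$. By rigidity, $E$ is
normal in $\Aut_X$, and an automorphism $\sigma$ of $X$ preserves $C$ after
composition with an element of $E$. The identity
\[
\sigma(e\cdot c)=(\sigma e\sigma^{-1})\cdot\sigma(c)
\]
then exhibits a lift of $\sigma$ to $E\times C$: conjugate on the first factor
and restrict on the second.

\begin{Remark}
Martin's proof of Theorem~\ref{main} makes $\Aut_X$ act on $E'$ and $C'$, using
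Blanchard's lemma and the fact that $X$ has only two fibrations. It describes
normalizers through results on automorphisms of torsors and of products, lifts
$\Aut_{X/E'}$ and $\Aut_{X/C'}$ by two separate constructions, and bounds the
remaining quotient $M$. To reach Theorem~\ref{lifting}, the elements of $M$ are
then lifted by a minimal model argument if $C$ is smooth, and by an inspection
of thirteen types of actions if $C$ is cuspidal. The single lifting above
replaces these steps, and supplies the a priori explanation whose absence is
noted in the introduction of \cite{Mar22}. We do not recompute the tables of
\cite[Corollary 1.3]{Mar22}, which evaluate the theorem on each type.
\end{Remark}

\begin{Remark}
Several ingredients are known. The normality of $E$ is
\cite[Corollary 4.7]{Mar22}, where it is derived after the main theorem, from
the structure theory of algebraic groups. We keep the argument with orbits used
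there, but otherwise need only two classical consequences of rigidity: Abelian
subvarieties of connected groups are central, and faithful actions of Abelian
varieties have finite stabilizers (see \cite{BSU13}). Fong and Maccan observe in
the introduction of \cite{FM24} that a surface such as $X$ determines $E$, $G$
and $C$. The use of $\pi$ as an action map, and a formula of the above shape,
appear in work of Blanc and Brion \cite[Sections 3 and 4]{BB23}, who build on
Lombardo and Maffei \cite{LM20}. There $G$ is the full $n$-torsion of an Abelian
variety $A$, and the automorphism of $A$ is lifted from $A/G\cong A$. For general
$G$, automorphisms of $E'$ need not lift to $E$. Our point is that proving
normality first, and then conjugating, avoids this problem.
\end{Remark}

\section{Notation and standard facts}\label{sec:notation}

Varieties are integral. Test schemes $T$ are of finite type over $k$ and may be
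non-reduced, and $Y_T:=Y\times T$. Formulas over $T$ are meant for points with
values in all $T$-schemes. Images, quotients and exact sequences of group schemes
refer to the fppf topology. We use the following textbook facts, and no result
of \cite{Mar22}.

\begin{itemize}
\item For a projective variety $Y$, the functor $\Aut_Y$ is a group scheme
locally of finite type \cite[Theorem 3.7]{MO67}, with identity component
$\Aut_Y^\circ$. If $Y$ is a curve, it is of finite type, since the graphs of all
automorphisms have the same Hilbert polynomial. For a morphism
$f\colon Y\to Y'$ of projective varieties, $\Aut_{Y/Y'}\subseteq\Aut_Y$ is the
closed subgroup scheme defined by $f\circ\sigma=f$.

\item For an elliptic curve $(D,O)$ we have $\Aut_D=D\rtimes\Aut_{D,O}$, where
$s\in D$ acts by the translation $t_s$, and $\Aut_{D,O}$ is the finite constant
group scheme of group automorphisms of $D$. A non-zero endomorphism of $D$ is
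surjective.

\item If a finite group scheme $H$ acts on a projective variety $Y$, the quotient
$Y\to Y/H$ exists, and its fibers on $k$-points are the $H(k)$-orbits. If the
action is free, this map is an $H$-torsor, so it is faithfully flat and remains
a quotient after base change \cite[\S 12]{Mum70}.

\item A morphism of Abelian varieties is a homomorphism followed by a
translation, and a morphism from a rational curve to an Abelian variety is
constant. If an Abelian variety $B$ acts on a variety and $x$ is a $k$-point with
stabilizer $B_x$, then the orbit of $x$ is a closed subvariety isomorphic to the
Abelian variety $B/B_x$.
\end{itemize}

\begin{Lemma}[Rigidity, {\cite[Proposition 6.1]{MFK94}}]\label{rigidity}
Let $V$ be a projective variety and let $T,W$ be schemes of finite type over
$k$, with $T$ connected and $W$ separated. If a morphism $V\times T\to W$ is
constant on $V\times\{t\}$ for one $t\in T(k)$, then it factors through the
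projection to $T$.
\end{Lemma}

\section{The action of $E$ on $X$}\label{sec:action}

Let $q\colon E\to E'$ be the quotient map. The natural map
$E\times C\to X\times_{E'}E$ is a morphism of $G$-torsors over $X$, hence an
isomorphism. Thus $c\mapsto\pi(O,c)$ identifies $C$ with the scheme-theoretic
fiber of $f_E$ over the origin, and we regard $C$ as a subscheme of $X$ in this
way. Translation by $e\in E$ on the first factor commutes with $G$, so it
descends to an automorphism $\tau_e$ of $X$. For $e\in E$, $c\in C$ and $g\in G$
we have
\begin{equation}\label{eq:action}
\pi(e,c)=\tau_e(c),\qquad f_E(\tau_e(c))=q(e),\qquad
\tau_g|_C=\alpha(g)^{-1}.
\end{equation}
By the second formula, \emph{$G$ is the stabilizer in $E$ of the subscheme $C$}.
By the third, $\tau$ therefore has trivial kernel, and we regard $E$ as a closed
subgroup scheme of $\Aut_X^\circ$.

The next lemma expresses the well-known fact that $f_E$ is the Albanese map.

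\begin{Lemma}\label{contract}
Every morphism $\psi$ from $X$ to an Abelian variety is constant on $C$. In
particular, $X$ is not an Abelian surface.
\end{Lemma}

\begin{proof}
This is clear if $C$ is cuspidal, because $C$ is then rational. If $C$ is
smooth, write $\psi(\pi(e,c))=a(e)+b(c)+\mathrm{const}$ with homomorphisms $a$
and $b$. The homomorphism $G\to\Aut_{C,O}$ is non-trivial and its target is
constant, so some $g\in G(k)$ acts as $t_d\circ v$ with $v\in\Aut_{C,O}(k)$ and
$v\neq\id$. Invariance of $\psi\circ\pi$ under $g$ shows that the homomorphism
$b\circ(v-\id)$ is constant, hence zero. As $v-\id$ is surjective, $b=0$.
\end{proof}

\begin{Proposition}\label{normal}
The subgroup scheme $E$ is normal in $\Aut_X$.
\end{Proposition}

\begin{proof}
The commutator map $E\times\Aut_X^\circ\to\Aut_X^\circ$ is trivial on
$E\times\{\id\}$ and on $\{O\}\times\Aut_X^\circ$, so it is trivial by
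Lemma~\ref{rigidity}. Thus $\Aut_X^\circ$ centralizes $E$. Since the open
subschemes $\sigma\,\Aut_X^\circ$ with $\sigma\in\Aut_X(k)$ cover $\Aut_X$, it
remains to show that $F:=\sigma E\sigma^{-1}$ equals $E$ for every such $\sigma$.

As $F\subseteq\Aut_X^\circ$ commutes with $E$, the image $B$ of the
multiplication map $E\times F\to\Aut_X^\circ$ is an Abelian variety. Choose
$x\in X(k)$ and consider the Abelian subvariety $S:=(B_x^\circ)_{\red}$. The
action map $S\times X\to X$ is constant on $S\times\{x\}$, so $S$ acts trivially
by Lemma~\ref{rigidity}. Hence $S$ is trivial, and the orbit
$B/B_x\subseteq X$ is an Abelian variety of dimension $\dim B$. By
Lemma~\ref{contract}, it is not all of $X$. So $\dim B=1$ and $E=B=F$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Put $\Gamma:=\Aut_{E,O}$ and $Z:=Z_E\times Z_C$. Let $h=(h_E,h_C)$ be a
$T$-point of $\Aut_E\times\Aut_C$, and write $h_E=t_s\circ u$ with $s\in E(T)$
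and $u\in\Gamma(T)$. Since $h_E\,t_g\,h_E^{-1}=t_{u(g)}$, the point $h$ lies in
$N$ if and only if
\begin{equation}\label{eq:normalizer}
u(G_T)=G_T\qquad\text{and}\qquad
h_C\,\alpha(g)\,h_C^{-1}=\alpha(u(g))\quad\text{for all }g\in G_T .
\end{equation}
In this case $\pi\circ h$ is $G$-invariant, and $\pi_*h$ is the unique
automorphism of $X_T$ with $(\pi_*h)\circ\pi=\pi\circ h$. We also note that
\begin{equation}\label{eq:deck}
\Aut_{E/E'}=G .
\end{equation}
Indeed, $q\circ h_E=q$ means that $s\in G(T)$ and $q\circ(u-\id)=0$. The latter
forces $u=\id$, because $u$ is locally constant on $T$ and non-zero
endomorphisms of $E$ are surjective.

\begin{proof}[Proof of Theorem \ref{lifting}]
Clearly $G\subseteq\ker\pi_*$. Conversely, suppose $\pi\circ h=\pi$. Composing
with $f_E$ and using \eqref{eq:deck}, we get $h_E=t_s$ with $s\in G(T)$. Then
$c=\pi(s,h_C(c))=\alpha(s)^{-1}(h_C(c))$ for all $c\in C_T$, so
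$h=(t_s,\alpha(s))$ lies in $G$.

Now let $\sigma\in\Aut_X(T)$. We have to show that $\sigma$ comes from $N$ after
passing to an fppf cover of $T$.

First, we reduce to the case $\sigma(C_T)=C_T$. Fix $c_0\in C(k)$. As $\pi$ is
faithfully flat, we may assume that $\sigma(c_0)=\pi(s,c_1)$ with $s\in E(T)$ and
$c_1\in C(T)$. Since $\tau_s=\pi_*(t_s,\id)$, we may replace $\sigma$ by
$\tau_s^{-1}\sigma$, so that $\sigma(c_0)=c_1$. By Lemma~\ref{contract}, the two
morphisms
\[
f_E\circ\sigma,\quad f_E\circ\sigma^{-1}\colon\ C\times T\to E'
\]
are constant on $C\times\{t\}$ for all $t\in T(k)$. By Lemma~\ref{rigidity},
applied to each connected component of $T$, they factor through $T$. They vanish
on the sections $c_0$ and $c_1$, respectively, so both are zero. This says that
$\sigma(C_T)=C_T$.

Let $h_C:=\sigma|_{C_T}$. By Proposition~\ref{normal}, there is
$u\in\Gamma(T)$ with
\begin{equation}\label{eq:conjugation}
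\sigma\,\tau_e\,\sigma^{-1}=\tau_{u(e)}\qquad\text{for all }e\in E_T .
\end{equation}
Since $\sigma$ preserves $C_T$, the automorphism $u$ preserves the stabilizer
$G_T$ of $C_T$. Taking $e=-g$ in \eqref{eq:conjugation} and restricting to $C_T$
gives the second condition in \eqref{eq:normalizer}. Hence $(u,h_C)\in N(T)$.
Finally,
\[
\sigma(\pi(e,c))=\sigma(\tau_e(c))=\tau_{u(e)}(\sigma(c))=\pi(u(e),h_C(c)),
\]
so $\sigma=\pi_*(u,h_C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem~\ref{lifting}, $\Aut_X=N/G$. It is of finite type, because $N$ is
closed in $\Aut_E\times\Aut_C$. Let $\Gamma_1$ be the image of the homomorphism
$N\to\Gamma$, $h\mapsto u$, and let $\Gamma_0\subseteq\Gamma$ consist of the
automorphisms that restrict to the identity on $G$. By \eqref{eq:normalizer},
$\Gamma_0$ is a normal subgroup of $\Gamma_1$. Moreover, as $\alpha$ is a
monomorphism, \eqref{eq:normalizer} shows that for $h\in N(T)$
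\begin{equation}\label{eq:centralizer}
h_E\in Z_E(T)\iff u\in\Gamma_0(T)\iff h_C\in Z_C(T).
\end{equation}
Thus $Z/G$ is the kernel of the epimorphism from $N/G$ onto the finite constant
group scheme $M:=\Gamma_1/\Gamma_0$.
\end{proof}

The refined statement can now be read off inside $N$. For $h\in N(k)$, we denote
by $\bar h_E$ the automorphism of $E'$ induced by $h_E$, and we write
$\bar Z_E\subseteq\Aut_{E'}(k)$ for the image of $Z_E(k)$.

\begin{Theorem}[{cf.\ \cite[Theorem 4.3]{Mar22}}]\label{refined}
In the situation of Theorem~\ref{main}, the following hold.
\begin{enumerate}
\item $\Aut_{X/C'}=\pi_*\bigl(Z_E\times(Z_C\cap\Aut_{C/C'})\bigr)$.
\item $\Aut_{X/C'}\cong Z_E$ whenever $G$ is \'etale.
\item $\Aut_{X/E'}=\pi_*\bigl((Z_E\cap\Aut_{E/E'})\times Z_C\bigr)$.
\item $\Aut_{X/E'}\cong Z_C$.
\item There are subgroups $P_E\subseteq\Aut_{E'}(k)$ and
$P_C\subseteq N_{\Aut_C(k)}(\alpha(G)(k))$, containing $\bar Z_E$ and $Z_C(k)$,
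respectively, as normal subgroups, such that
\[
M(k)\cong P_E/\bar Z_E\cong P_C/Z_C(k).
\]
\item Every element of $\Aut_X(k)$ lifts to $E\times C$, and, with $\ad$ denoting
conjugation,
\[
M(k)\cong
\frac{\{(h_E,h_C)\in N_{\Aut_E}(G)(k)\times N_{\Aut_C}(\alpha(G))(k)\mid
\alpha\circ\ad_{h_E}=\ad_{h_C}\circ\alpha\}}{Z_E(k)\times Z_C(k)} .
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem~\ref{lifting}, each subgroup scheme of $\Aut_X$ is the image of its
preimage in $N$. Since $\pi$ and the projections of $E\times C$ are faithfully
flat, the preimages of $\Aut_{X/C'}$ and $\Aut_{X/E'}$ are defined by the
conditions $h_C\in\Aut_{C/C'}$ and $h_E\in\Aut_{E/E'}$, respectively.

For Claim (1), let $h_C\in\Aut_{C/C'}(k)$. It preserves each $G(k)$-orbit, so
$C(k)$ is covered by the finitely many closed sets on which $h_C$ agrees with
some $\alpha(g)$, $g\in G(k)$. As $C$ is integral, we obtain
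$\Aut_{C/C'}(k)=\alpha(G)(k)\subseteq Z_C(k)$. By \eqref{eq:centralizer}, all
$k$-points of the preimage of $\Aut_{X/C'}$ lie in $Z$. But $Z$ is open in $N$,
because $M$ is \'etale, so the whole preimage lies in $Z$. It is therefore
$Z_E\times(Z_C\cap\Aut_{C/C'})$.

For Claim (2), the extension $k(C)/k(C')$ is separable, so every
$\OO_{C'}$-linear derivation of $\OO_C$ vanishes. Thus $\Aut_{C/C'}$ has trivial
Lie algebra, and it equals $\alpha(G)$ by the previous paragraph. Claim (1) gives
$\Aut_{X/C'}\cong(Z_E\times\alpha(G))/G\cong Z_E$.

For Claims (3) and (4), we have $\Aut_{E/E'}=G\subseteq Z_E$ by \eqref{eq:deck}.
By \eqref{eq:centralizer}, the preimage of $\Aut_{X/E'}$ is $G\times Z_C$, and
$(G\times Z_C)/G\cong Z_C$.

For Claim (5), note that $M(k)=N(k)/Z(k)$. Let $P_E$ and $P_C$ be the images of
$N(k)$ under $h\mapsto\bar h_E$ and $h\mapsto h_C$. Both kernels lie in $Z(k)$ by
\eqref{eq:deck} and \eqref{eq:centralizer}, and the images of $Z(k)$ are
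$\bar Z_E$ and $Z_C(k)$. This gives the two isomorphisms.

Finally, Claim (6) holds because $N(k)\to\Aut_X(k)$ is surjective by
Theorem~\ref{lifting}, and the numerator is $N(k)$ by \eqref{eq:normalizer}.
\end{proof}

\section{Computing $M$}

The proof of Theorem~\ref{main} describes $M$ in terms of $E$ rather than $E'$.
We have $M=\Gamma_1/\Gamma_0$, and by \eqref{eq:normalizer} the group $\Gamma_1$
consists of those $u\in\Aut_{E,O}(k)$ that preserve $G$ and for which
$\alpha\circ u|_G$ is conjugate to $\alpha$ under $\Aut_C(k)$. We illustrate this
on one quasi-bielliptic surface.

\begin{Example}
Let $p=3$, let $E$ be the curve $y^2=x^3-x$, and let
$G=\alpha_3\times\ZZ/2\ZZ$ be generated by the Frobenius kernel and the point
$(0,0)$. In a coordinate $t$ on the smooth locus of the cuspidal cubic, let $G$
act by $t\mapsto t+at^3$ with $a^3=0$ and by $t\mapsto -t$. The automorphisms of
$(E,O)$ preserving $G$ are $(x,y)\mapsto(\zeta^2x,\zeta^3y)$ with $\zeta^4=1$.
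They fix $\ZZ/2\ZZ$ and act on $\alpha_3$ by the scalar $\zeta^{-1}$, so
$\Gamma_0$ is trivial. Conjugation by $t\mapsto bt$ fixes $t\mapsto-t$ and
multiplies $a$ by $b^{-2}$, so all four automorphisms lie in $\Gamma_1$. Hence
$M\cong\ZZ/4\ZZ$, in agreement with \cite[Table 2]{Mar22}.
\end{Example}

\end{document}
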